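# A short proof that the Manolescu–Piccirillo knots are not slice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura proved that the 23 Manolescu–Piccirillo knots are not H-slice in any $\#^k\mathbb{CP}^2$. He also proved that no pair from their infinite family yields an exotic $\#^k\mathbb{CP}^2$ detected by Rasmussen's invariant. The known proofs rest on adjunction inequalities obtained from Hochschild homology or from a long induction over torus links. We give a complete proof that assumes no adjunction inequality. Its main step is a direct construction of a chain map from the Khovanov complex of a full twist to that of the identity braid.

## 1. Introduction

Everything is smooth and oriented, and $s$ is Rasmussen's invariant over $\mathbb Q$. For $k\ge 0$, let $W_k$ be $\#^k\mathbb{CP}^2$ minus an open ball, so that $W_0=B^4$. A knot is *H-slice* in $\#^k\mathbb{CP}^2$ if it bounds a null-homologous disc in $W_k$. The definition for $\#^k\overline{\mathbb{CP}}{}^2$ is analogous.

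A *special RBG link with unknotted $R$* [MP] is a framed link $(R,r)\cup(B,0)\cup(G,0)$, with $r\in\mathbb Z$, such that $R\cup B$ and $R\cup G$ are Hopf links and surgery on the whole link has $H_1=\mathbb Z$. Surgery on $R\cup G$ gives $S^3$, in which $B$ becomes a knot $K_B$. The knot $K_G$ is defined symmetrically. Every link in the six-parameter family of Manolescu and Piccirillo is of this kind.

**Theorem.** *Let $K,K'$ be the two knots, in either order, of a special RBG link with unknotted $R$.*

1. *If $K$ is H-slice in some $\#^k\mathbb{CP}^2$, then $s(K')\ge0$.*
2. *If $K$ is H-slice in some $\#^k\overline{\mathbb{CP}}{}^2$, then $s(K')\le0$.*
3. *If both hypotheses hold, in particular if $K$ is slice, then $s(K')=0$.*

The knots $K_1,\dots,K_{23}$ of [MP] were selected from that family because their partners have $s(K_i')=-2$. So part 1 gives the following.

**Corollary.** *None of $K_1,\dots,K_{23}$ is slice, or H-slice in any $\#^k\mathbb{CP}^2$.*

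### Previous proofs

The Corollary, and the Theorem for the Manolescu–Piccirillo family, are the main results of Nakamura [Nak, Theorems 1.1 and 1.2]. His proof covers all "small" RBG links with unknotted $R$. It relies on the null-homologous adjunction inequality of Manolescu, Marengon, Sarkar and Willis [MMSW, Theorem 1.8]. That inequality is proved using Khovanov–Lee homology in $S^1\times S^2$, infinite twists, a finite approximation theorem and Hochschild homology.

Nakamura also showed that smallness can be dropped if a conjectured stronger inequality holds [Nak, Theorem 3.13]. Ren [Ren] proved that inequality by bounding the Khovanov homology of $T(n,n)$ and $T(n+1,n)$ in every homological degree. Together these results give the Theorem as stated; see also [Qin, Theorem 1.5] and [DG, Theorem 5.9].

Nahm [Nah] recently shortened the inductive method for cables with an odd number of strands. His argument is a four-parameter induction that uses a lemma of Ren and Willis to identify the resolved links. Dunfield, Lipshitz and Schütz [DLS] checked by computer that $K_1,\dots,K_5$ are not slice.

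### What is new

The statement is known, and the contribution is the proof. The difficulty in the earlier proofs lies in the $s$-invariants of $T(n,n)$ with mixed orientations. Call an orientation of $n$ parallel strands *balanced* if the numbers of strands in the two directions differ by at most one. Let $F_n$ be the closure of the positive full twist on $n$ strands, with a balanced orientation. It is a union of Hopf fibres, which can be permuted or all reversed by isotopy, so the choice of balanced orientation does not matter. All we need is the following.

**Twist estimate.** *For all $n\ge1$, $\;s(F_n)\le 1-n$.*

This is due to [MMSW] for even $n$ and to [Ren] in general. Section 4 gives a new proof in three short lemmas, treating both parities at once. It involves a single full twist and only the top two terms of its complex. It computes no Khovanov homology group, and it uses no infinite twist, Hochschild homology or spectral sequence.

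The topology in Section 3 is adapted from [Nak, Lemmas 3.5 and 3.11] and [MMSW], and is proved in full. Working directly with discs removes the need for knot traces. Because the estimate covers odd $n$, Nakamura's analysis of small links [Nak, §3.2] also disappears.

Several ideas behind Section 4 are inherited. Rozansky [Roz] and Willis [Wil] studied twist complexes by through-degree. A map to the identity tangle, from a bar-like resolution, is used in [MMSW]. Our chain map is in the spirit of the eigenmaps of Elias and Hogancamp [EH]. The rescaling in Lemma 4 is similar to Sano's way of fixing signs [San].

## 2. Standard facts

Besides elementary handle calculus [GS], we use only the following.

**The invariant $s$** [Ras, BW]. It vanishes on slice knots. For a knot $K$ with mirror image $\overline K$, we have $s(\overline K)=-s(K)$. For nonempty links,
$$s(L\sqcup L')=s(L)+s(L')-1,\qquad |s(L)-s(L')|\le-\chi(\Sigma),\tag{1}$$
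where $\Sigma\subset S^3\times I$ is any connected oriented cobordism between $L$ and $L'$.

**Tangle complexes** ([BN]; conventions as in [MMSW, §2.1]). We use Bar-Natan's dotted cobordisms over $\mathbb Q[t]$. The associated Frobenius algebra is $A=\mathbb Q[t,x]/(x^2-t)$, with
$$\Delta(1)=1\otimes x+x\otimes1,\qquad \Delta(x)=x\otimes x+t\,(1\otimes1).$$
The generators $1,x$ have quantum degrees $1,-1$. A dot has degree $-2$, and $t$ has degree $-4$. We write $XY$ for $X$ stacked on top of $Y$. Hom includes morphisms of all quantum degrees.

* **(a)** For crossingless tangles $P,P'$, the module $\operatorname{Hom}(P,P')$ is a tensor product of copies of $A$, one for each circle obtained by gluing $P$ to $P'$ along their endpoints. A $\mathbb Q[t]$-basis is given by filling these circles with discs, each carrying at most one dot.
* **(b)** A tangle diagram $T$ has a cube complex $[T]$, which starts in homological degree $0$ and is compatible with stacking. The $0$-resolution of a positive braid generator is the identity. If $T'$ is $T$ with two crossings added by a Reidemeister II move, then $[T']$ is homotopy equivalent to $[T]$ with both degrees raised by $1$. A closed circle can be replaced by two quantum-shifted copies of the empty diagram.
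* **(c)** If $T$ is oriented with $n_\pm$ crossings of each sign, shifting $[T]$ by the bidegree $(-n_-,\,n_+-2n_-)$ gives an isotopy invariant, up to degree-preserving homotopy equivalence.
* **(d)** Moving a dot along a strand past a crossing changes the corresponding endomorphism of $[T]$ by a sign, up to homotopy. (By neck cutting, the reverse saddle is the homotopy.)

**Lee homology** [Lee, Ras, BW]. Setting $t=1$ in the complex of a link gives its Lee complex. For a homology class $z$, let $q(z)$ be the largest $j$ such that $z$ is represented by a combination of generators of quantum degree at least $j$. Chain maps of degree zero do not decrease $q$. Lee homology has a basis $\{\mathfrak s_o\}$ indexed by the orientations $o$ of the link $L$. The class $\mathfrak s_o$ is supported on the oriented resolution for $o$. If $o$ is the given orientation, then $s(L)=q(\mathfrak s_o)+1$.

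## 3. The Theorem follows from the twist estimate

A disc $D\subset W_k$ induces a framing $f$ on its boundary knot, and $[D]^2=-f$. Since $W_k$ is definite, a knot is H-slice exactly when it bounds a disc with framing $0$.

The manifold $W_1$ is the disc bundle of Euler number $+1$ over $\mathbb{CP}^1$. Its fibres are disjoint discs with framing $-1$, and the boundary of $n$ fibres is the mirror image of $T(n,n)$.

Recall how $K_B$ is drawn. The component $G$ bounds a disc meeting $R$ once. Slide $B$ over $R$ until it misses this disc, and then cancel $R\cup G$. Thus the slid copy of $B$ is $K_B$. Its framing is $0$, because the surgery has $H_1=\mathbb Z$. The same holds with $B$ and $G$ exchanged.

**Lemma 1.** *If $K_B$ bounds a disc with framing $0$ in $W_k$, then $K_G$ bounds a disc with framing $0$ or $-1$ in $W_{k+|r|}$.*

*Proof.* **Case $r<0$.** Two fibres of $W_1$ are disjoint discs bounded by the Hopf link $R\cup G$, with framings $(-1,-1)$. Take the boundary sum of the disc for $R$ with a fibre in each of $|r|-1$ further copies of $W_1$. This gives disjoint discs in $W_{|r|}$ with framings $(r,-1)$.

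Each slide of $G$ over $R$ is realized by banding the disc for $G$ to a parallel copy of the disc for $R$. The slides that turn $(G,0)$ into $(K_G,0)$ turn $(G,-1)$ into $(K_G,-1)$. So $K_G$ bounds a disc with framing $-1$ in $W_{|r|}$, and hence in $W_{k+|r|}$.

**Case $r\ge0$.** Slide $B$ over $R$ to obtain $K_B$. Then $G$ is a meridian of $R$ in the complement of $K_B$. Let $D$ be the given disc, and set
$$N=(W_k\smallsetminus\nu D)\cup h,$$
where $h$ is a 2-handle attached along $(R,r)$.

The boundary of $N$ is the surgery on $(K_B,0)\cup(R,r)$. Undoing the slides identifies it with the surgery on $(B,0)\cup(R,r)$. So $\partial N=S^3$, and in it $(G,0)$ is the framed knot $(K_G,0)$. As a $0$-framed meridian of $R$, this framed knot bounds the cocore of $h$.

Now $N\subset W_k\cup h$, which is the connected sum of $\#^k\mathbb{CP}^2$ with the disc bundle of Euler number $r$ over $S^2$. That bundle is a neighbourhood of $\#^r\mathbb{CP}^1\subset\#^r\mathbb{CP}^2$ (an unknotted sphere in $S^4$ if $r=0$). Hence $N$ embeds in $\#^{k+r}\mathbb{CP}^2$.

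Choose a 3-ball in $\partial N$ containing $K_G$, thicken it to a 4-ball on the outside of $N$, and delete the interior of this 4-ball. What remains is $W_{k+r}$, and the cocore is a disc in it bounded by $(K_G,0)$. ∎

**Lemma 2.** *If a knot $J$ bounds a disc $D\subset W_k$ with framing $0$ or $-1$, then $s(J)\ge0$.*

*Proof.* Make $D$ transverse to the $k$ standard spheres $\mathbb{CP}^1$. The squares of its algebraic intersection numbers with them sum to $[D]^2\le1$, so each of these numbers is $0$ or $\pm1$. Blow down the spheres that miss $D$. If none remain, then $J$ is slice and we are done.

Otherwise, suppose $D$ meets the remaining spheres in $n_1,\dots,n_l$ points, and let $n=\sum n_i$. Delete thin tubular neighbourhoods of these spheres, together with neighbourhoods of $l-1$ arcs that connect them and miss $D$. What is left is $S^3\times I$.

In it, $D$ leaves a connected cobordism with $\chi=1-n$ between $J$ and the mirror image of $L=F_{n_1}\sqcup\dots\sqcup F_{n_l}$. By the twist estimate and (1),
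$$s(L)\le\sum_i(1-n_i)-(l-1)=1-n.$$
Applying (1) to the mirrored cobordism gives $-s(J)=s(\overline J)\le s(L)+n-1\le0$. ∎

*Proof of the Theorem.* The roles of $B$ and $G$ are symmetric, so Lemmas 1 and 2 give part 1. Part 2 is part 1 for the mirrored RBG link. Part 3 follows from parts 1 and 2. ∎

## 4. Proof of the twist estimate

Let $\tau_n$ be the positive full twist on $n$ strands, and let $1_n$ be the identity braid. The *through-degree* of a crossingless tangle is the number of its arcs that join the top to the bottom.

**Lemma 3.** *The complex $[\tau_n]$ is homotopy equivalent to a bounded complex of crossingless tangles without closed circles, in which every summand of homological degree $i$ and through-degree $j$ satisfies*
$$2i\le n^2-j^2.$$

*Proof.* We use induction on $n$. The case $n=1$ is trivial. Write
$$\tau_{n+1}=(\tau_n\sqcup1_1)\,\beta_n,\qquad \beta_n=\sigma_n\cdots\sigma_1\sigma_1\cdots\sigma_n.$$
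In $\beta_n$, the last strand encircles the other $n$.

Replace $[\tau_n]$ by the complex given by induction. Then $[\tau_{n+1}]$ is homotopy equivalent to an iterated mapping cone of the complexes $(P\sqcup1_1)[\beta_n]$, one for each summand $P$. Mapping cones respect homotopy equivalence, so we may simplify these complexes separately.

Let $P$ have homological degree $i$ and through-degree $j$. Pull its $(n-j)/2$ lower turnbacks through the encircling strand. This takes $n-j$ Reidemeister II moves, and afterwards the last strand encircles only the $j$ through-arcs. By (b), we obtain the cube of $\beta_j$, with cups attached above and caps below, starting in degree $i+n-j$. It has two kinds of terms.

* The all-$0$ resolution has through-degree $j+1$ and degree $i+n-j$. Here
$$2(i+n-j)\le n^2-j^2+2n-2j=(n+1)^2-(j+1)^2.$$
* Other resolutions exist only if $j\ge1$, and they have through-degree at most $j-1$. Since $\beta_j$ has $2j$ crossings, their degree is at most $i+n+j$. Here
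$$2(i+n+j)\le n^2-j^2+2n+2j=(n+1)^2-(j-1)^2.$$

Finally, remove closed circles using (b). ∎

Now fix $n=2p+e$ with $e\in\{0,1\}$. A *cup diagram* is a crossingless tangle with $n$ top endpoints and $e$ bottom endpoints, and no closed circles. Write $\bar b$ for the upside-down reflection of a cup diagram $b$. Call the tangles $a\bar b$ *thin*, where $a,b$ are cup diagrams. These are exactly the circle-free crossingless $(n,n)$-tangles of the least possible through-degree, $e$. We also call a direct sum of quantum shifts of such tangles thin.

Every balanced orientation of $\tau_n$ has
$$m=2p(p+e)=(n^2-e^2)/2$$
negative crossings. So all balanced orientations give the same normalized complex $\Phi$ in (c), whose homological degrees are those of $[\tau_n]$ lowered by $m$.

By Lemma 3, $\Phi$ is homotopy equivalent to a complex $C$ whose summands satisfy $2i\le e^2-j^2$. Since $j\equiv e\pmod 2$, it follows that
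$$C^i=0\ \text{ for } i>0,\qquad C^0\text{ and }C^{-1}\text{ are thin}.\tag{2}$$

The next lemma says that the full twist acts trivially on cup diagrams, and also on the cobordisms between them.

**Lemma 4.** *There are degree-preserving homotopy equivalences $\varphi_a:\Phi a\to a$, one for each cup diagram $a$, such that*
$$\varphi_b\circ(\Phi f)\simeq f\circ\varphi_a\qquad\text{for all } f\in\operatorname{Hom}(a,b).$$

*Proof.* The tangle $\tau_na$ is isotopic to $a$, by rotating $a$ once about the vertical axis. Any orientation of $a$ induces a balanced orientation of $\tau_n$. So (c) gives degree-preserving equivalences $\varphi_a$. We show that they can be rescaled to have the stated property.

Working in the homotopy category, put
$$\alpha(f)=\varphi_b\circ(\Phi f)\circ\varphi_a^{-1}\in\operatorname{Hom}(a,b).$$
The map $\alpha$ is $\mathbb Q[t]$-linear, and it preserves degrees, identities and composition.

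It also fixes the endomorphism of $a$ given by a dot at a top endpoint. Indeed, each strand of the pure braid $\tau_n$ passes $2(n-1)$ crossings. By (d), the dot therefore slides to the corresponding top endpoint of $\tau_na$ with no change of sign. There it commutes with $\varphi_a$.

Let $u_{ab}\in\operatorname{Hom}(a,b)$ be the basis element consisting of undotted discs. By (a), it spans the top-degree part of $\operatorname{Hom}(a,b)$, so $\alpha(u_{ab})=\lambda_{ab}u_{ab}$ for some $\lambda_{ab}\in\mathbb Q$. Every other basis element is obtained from $u_{ab}$ by adding dots at top endpoints. Hence $\alpha$ is multiplication by $\lambda_{ab}$ on all of $\operatorname{Hom}(a,b)$.

The composite $u_{bc}\circ u_{ab}$ is an undotted surface without closed components. It is nonzero: under (a), a component of genus $g$ with $l\ge1$ boundary circles contributes the tensor factor $\Delta^{l-1}((2x)^g)$, and $A\cong\mathbb Q[x]$ is a domain on which the iterated coproduct is injective. Applying $\alpha$ to this composite gives
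$$\lambda_{ac}=\lambda_{ab}\lambda_{bc}.$$
Since $\lambda_{aa}=1$, no $\lambda_{ab}$ is zero.

Fix a cup diagram $a_0$, and replace each $\varphi_a$ by $\lambda_{a_0a}^{-1}\varphi_a$. This replaces $\lambda_{ab}$ by $\lambda_{a_0a}\lambda_{ab}\lambda_{a_0b}^{-1}=1$. ∎

**Lemma 5.** *There is a degree-preserving chain map $\varepsilon:C\to1_n$ such that every morphism $P\to1_n$ with $P$ thin equals $\varepsilon\circ g$ for some $g:P\to C^0$.*

*Proof.* For a crossingless $(n,n)$-tangle $X$, gluing $a\bar b$ to $X$ produces the same circles as gluing $a$ to $Xb$. This gives the usual adjunction
$$\operatorname{Hom}(a\bar b,X)\cong\operatorname{Hom}(a,Xb),$$
with a quantum shift that depends only on $n$. The identification merely redraws each cobordism. It is therefore natural in $a$, $b$ and $X$, where a cobordism $\bar b\to\bar b'$ is read as a cobordism $b'\to b$. In particular it extends to complexes $X$.

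For $P=a\bar b$, we obtain a degree-preserving isomorphism
$$\theta_P:\ H^0\operatorname{Hom}(P,C)\;\cong\;H^0\operatorname{Hom}(a,\Phi b)\;\xrightarrow{\ \varphi_b\ }\;\operatorname{Hom}(a,b)\;\cong\;\operatorname{Hom}(P,1_n).$$
It is natural in $a$ by construction, and natural in $b$ by Lemma 4. Each basis element of $\operatorname{Hom}(a\bar b,a'\bar b')$ in (a) is obtained by stacking a cobordism $a\to a'$ on a cobordism $\bar b\to\bar b'$. So $\theta$, extended to sums and shifts, is natural for all morphisms between thin objects.

By (2), $C^0$ is thin, and its identity map is a cycle in $\operatorname{Hom}(C^0,C)$. Define
$$\varepsilon=\theta_{C^0}[\mathrm{id}]:C^0\to1_n.$$
By naturality, $\theta_P[g]=\varepsilon\circ g$ for every thin $P$ and every $g:P\to C^0$. Since $\theta_P$ is onto, the factorization property follows.

Finally, take $g$ to be the differential $d:C^{-1}\to C^0$. This is allowed because $C^{-1}$ is thin. It is a boundary in $\operatorname{Hom}(C^{-1},C)$, so $\varepsilon\circ d=\theta[d]=0$. Thus $\varepsilon$ is a chain map. ∎

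(For $n=2$ one can take $C=(1_2\to E\to E)$, where $E$ is the cup-cap tangle and the last map is a difference of two dots. Then $\varepsilon$ is the saddle, up to a scalar.)

*Proof of the twist estimate.* Take braid closures and set $t=1$. Let $H$ be the Lee homology of $F_n$ in homological degree $0$. Then $\varepsilon$ induces a map
$$\hat\varepsilon:H\to\big(\mathbb Q[x]/(x^2-1)\big)^{\otimes n}$$
to the Lee homology of the $n$-component unlink, and this map does not decrease $q$.

Let $P$ be the thin tangle made of $p$ cup-cap tangles side by side, together with $e$ vertical strands. Consider the cobordism $P\to1_n$ made of $p$ saddles. Its closure splits each of $p$ circles in two. At $t=1$ we have $\Delta(1+x)=(1+x)\otimes(1+x)$, so the closure sends $(1+x)^{\otimes(p+e)}$ to $(1+x)^{\otimes n}$.

By Lemma 5, this cobordism factors through $\varepsilon$. So some $z\in H$ has $\hat\varepsilon(z)=(1+x)^{\otimes n}$, and therefore
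$$q(z)\le q\big((1+x)^{\otimes n}\big)=-n.$$

On the other hand, an orientation $o$ with $j$ strands pointing down has $2j(n-j)$ negative crossings. Thus $\mathfrak s_o$ lies in homological degree $2j(n-j)-m$, which is zero exactly when $o$ is balanced. So $H$ is spanned by the classes $\mathfrak s_o$ with $o$ balanced, and each of these has $q(\mathfrak s_o)=s(F_n)-1$. Hence
$$s(F_n)-1\le q(z)\le-n.\qquad∎$$

This completes the proof of the Theorem and the Corollary.
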